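\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\mono}{\hookrightarrow}

\begin{document}
\title{Centers and quotients of localizations\\ of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finite group is a quotient of a finite localization of a
non-abelian finite simple group if and only if it is perfect. Moreover every
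abelian group is the center of a localization of $L_2(13)$, which solves a
problem of G\"obel and Trlifaj. We also prove that every non-abelian finite
simple group has infinitely many non-simple finite localizations, and we answer
a question of Rodr\'{\i}guez, Scherer and Viruel on universal central extensions.
\end{abstract}

\section*{Introduction}

A homomorphism of groups $\eta: H\to G$ is a {\em localization} when every
homomorphism $H\to G$ extends along $\eta$ to exactly one endomorphism of $G$,
that is, when
$$\eta^*:\Hom(G,G)\longrightarrow \Hom(H,G)$$
is bijective. We call it finite if $G$ is finite. See \cite{Cas} for background
and \cite{IK} for a recent account of the properties that pass from $H$ to $G$.

Suppose that $H$ is a non-abelian finite simple group. Its finite simple
localizations are studied in \cite{RST,PS}. It has infinite simple localizations
of arbitrarily large cardinality \cite{GRS,GS}, and $M_{11}$ has infinite
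localizations which are not perfect \cite{Prz}. A finite localization of $H$, on
the other hand, is always perfect (\cite[Corollary~2.5]{RSV05},
\cite[Proposition~1.2]{BF}). Rodr\'{\i}guez, Scherer and Viruel \cite{RSV}
discovered that it need not be simple. Their examples are universal central
extensions of simple groups, so they have a single non-abelian composition factor
and their centers are Schur multipliers of finite simple groups.

G\"obel and Trlifaj \cite[Problem~30.4(4)]{GT} then asked which abelian groups are
centers of localizations of simple groups. The best result we know of is due to
Flores and Rodr\'{\i}guez \cite{FR}. They extend the theorems of \cite{RSV} to
infinite groups and realize every countable abelian group as the center of a
localization of an infinite quasi-simple group. Our main theorem prescribes an
arbitrary center, together with a quotient, and its source is finite and simple.

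\bigskip\noindent
{\bf Theorem \ref{main}} {\it Let $p\equiv 1 \pmod{12}$ be a prime, $A$ an
abelian group, and $Q$ a finite perfect group with no non-trivial homomorphism to
$L_3(p)$. There is a localization $L_2(p)\mono G$ such that $Z(G)\cong A$ and
$G/Z(G)$ maps onto $Q$. If $A$ is finite, so is $G$.}

\bigskip

Thus the answer to the question of G\"obel and Trlifaj is: all abelian groups.
Since every $Q$ satisfies the hypothesis for infinitely many $p$, perfectness is
the only restriction on the quotients of finite localizations of non-abelian
finite simple groups (Corollary~\ref{quotients}).

The group $G$ is an extension of a central product $SL_3(p)\circ P$ by a
$p$-group of class two, where $P$ carries $A$ and $Q$. The subgroup $L_2(p)$ of
$SL_3(p)$ commutes with $P$, whereas in a localization its centralizer must be
the center. We choose the extension so that the lifts of $L_2(p)$ are the
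solutions of a system of quadratic equations, and $P/A$ permutes these solutions
freely. Section~1 provides $P$ and the equations, Section~2 the cup product that
imposes them, and Section~3 the proof.

Section~4 is independent of the others. Theorem~1.5 of \cite{RSV} compares an
inclusion $H\mono G$ of simple groups with the induced map of universal central
extensions, assuming that $G$ contains no non-trivial central extension of $H$.
The authors ask whether a localization can violate this assumption. It can, and
the exact statement is as follows.

\bigskip\noindent
{\bf Theorem \ref{covers}} {\it Let $i:H\mono G$ be an inclusion of non-abelian
finite simple groups. The induced map $j:\tilde H\to\tilde G$ is a localization
if and only if $i$ is a localization and no subgroup of $G$ is a perfect central
extension of $H$ with non-trivial center. The second condition does not follow
from the first.}

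\bigskip

Finally we show that the failure of simplicity found in \cite{RSV} occurs for
every source.

\bigskip\noindent
{\bf Theorem \ref{products}} {\it For every non-abelian finite simple group $H$
and every $n$, there is a finite localization of $H$ which is a direct product of
at least $n$ non-abelian simple groups.}

\section{Central extensions with few endomorphisms}

In the first three sections we fix $p$, $A$ and $Q$ as in the main theorem. We
put $k=\F_p$ and $H=L_2(p)$, and $C\subset k^\times$ is the group of cube roots
of unity. We write $\Hom(X,Y)=0$ when every homomorphism $X\to Y$ is trivial.

The quotient of a localization $G$ by the normal closure of $H$ has no
non-trivial homomorphism to $G$. The first lemma will let us meet this
requirement. The extensions in its proof are induced extensions, as in \cite{GK}.

\begin{lemma}\label{tower}
There is a finite perfect group $\hat F$ containing $C$ as a central subgroup,
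such that $F=\hat F/C$ maps onto $Q\times A_7$ and
$$\Hom(H,F)=\Hom(F,L_3(p))=\Hom(F,\hat F)=0.$$
\end{lemma}

\begin{proof}
Let $F_0=Q\times A_7$ and $\hat F_0=Q\times 3.A_7$, and let $2^s$ be the
$2$-part of $|F_0|$. Since $p>7$, the group $A_7$ has no non-trivial projective
representation of degree $3$ over $k$ \cite{Atlas}. Hence $\Hom(F_0,L_3(p))=0$.

Choose primes $5<r_1<r_2<\cdots$ such that $r_j\equiv 2$ modulo every prime
$\ell\geq5$ dividing $|F_0|\,|L_3(p)|\prod_{i<j}|SL_2(r_i)|$. No such $\ell$
divides $|SL_2(r_j)|=r_j(r_j^2-1)$. Call the groups $SL_2(r_j)$ {\em blocks}. By
Burnside's theorem a perfect $\{2,3\}$-group is trivial. So there is no
non-trivial homomorphism, in either direction, between a block and $F_0$, $H$,
$L_3(p)$ or a different block. A block $\Lambda=SL_2(r)$ has index two in the
subgroup $\Lambda^+$ of $SL_2(r^2)$ obtained by adjoining
${\rm diag}(\lambda,\lambda^{-1})$, where $\lambda^2$ is a non-square of $\F_r$.
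The only involution of $\Lambda^+$ is $-1\in\Lambda$.

We construct $F_1,\dots,F_s$ inductively. For each involution $t\in F_{i-1}$ take
a block $\Lambda_t$ not used before, and put $\Omega_t=F_{i-1}/\langle t\rangle$.
Left translations of $F_{i-1}$ commute with right multiplication by $t$, and this
gives a homomorphism $F_{i-1}\to C_2\wr\Sym(\Omega_t)$. Let $F_i\to F_{i-1}$ be
the pull-back of
$$\prod_t\Lambda_t^+\wr\Sym(\Omega_t)\longrightarrow\prod_t C_2\wr\Sym(\Omega_t).$$
Its kernel is $B_i=\prod_t\Lambda_t^{\Omega_t}$. A lift of $t$ fixes the point
$\langle t\rangle\in\Omega_t$, and its coordinate there lies in
$\Lambda_t^+\setminus\Lambda_t$, so it is not an involution. Therefore
\begin{equation}\label{inv}
\mbox{every involution of $F_i$ lies in $B_i$.}
\end{equation}
Put $F=F_s$ and $\hat F=F\times_{F_0}\hat F_0$. These are iterated extensions of
perfect groups, so they are perfect. A homomorphism $F\to L_3(p)$ kills
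$B_s,\dots,B_1,F_0$ in turn. A copy of $H$ in $F$ would meet $B_s$ by
(\ref{inv}), hence lie in $B_s$, which is impossible.

Consider now a homomorphism $F\to\hat F$ and its projection $f:F\to F$. As $F$ is
perfect, it suffices to show that $f$ is trivial. Since $\Hom(B_i,F_{i-1})=0$,
the map $f$ induces endomorphisms $f_i$ of $F_i$ with $f_i(B_i)\subset B_i$. The
kernel of $F\to F_0$ is perfect, so $f_0$ lifts to a homomorphism
$F_0\to\hat F_0$. The extension $\hat F_0$ does not split, so $f_0$ is not an
automorphism. Its image cannot have index two, whence $|\Ker f_0|>2$.

We claim that $|\Ker f_{i-1}|>2$ implies $f_i(B_i)=1$. Otherwise $f_i$ is
non-trivial on one factor of some $\Lambda_t^{\Omega_t}$, hence on all of them,
since they are conjugate. The factor indexed by $\omega$ is mapped into
$\Lambda_t^{\Omega_t}$, and each coordinate of this map is trivial or bijective.
Let $\Sigma_\omega\subset\Omega_t$ be the set of bijective coordinates. These
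sets are non-empty, and they are pairwise disjoint because distinct factors
commute. If $g\in F_i$ lies over $\Ker f_{i-1}$, then $f_i(g)\in B_i$, so
$\Sigma_{g\omega}=\Sigma_\omega$ and $g\omega=\omega$ for all $\omega$. Thus
$\Ker f_{i-1}\subset\langle t\rangle$, which proves the claim.

By induction $f_i(B_i)=1$ for all $i\geq1$. If $f$ factors through a map
$F_i\to F$, this map therefore sends $B_i$ into the kernel of $F\to F_i$. That
kernel is built from other blocks, so $B_i$ is killed. Hence $f$ factors through
a map $F_0\to F$. By (\ref{inv}) the order of a non-trivial $2$-element drops
under each projection $F_i\to F_{i-1}$, so $f_0$ kills all $2$-elements of $F_0$.
Its image is perfect of odd order, hence trivial by the Feit--Thompson theorem.
So $F_0$ is mapped into the kernel of $F\to F_0$, which is built from blocks, and
$f$ is trivial.
\end{proof}

We next add the center. For infinite $A$ we need a theorem of Dugas, Mader and
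Vinsonhaler \cite{DMV}, in the form given in \cite[Section~3]{Prz}, where it is
also used to build large localizations. It says that for every prime $q$ there
are commutative rings $E$ of arbitrarily large cardinality whose additive group
is torsion-free, is divisible by every prime other than $q$, and has no
endomorphisms except the multiplications by elements of $E$.

\begin{proposition}\label{P}
There is a perfect group $P$, finite if $A$ is finite, with a central subgroup
$C\times A$, and there is a finite set $T$ of non-trivial elements of
$\Gamma=P/(C\times A)$, with the following properties.
\begin{itemize}
\item[(a)] The group $\Gamma$ maps onto $Q$, and
$$\Hom(H,P/C)=\Hom(P/C,L_3(p))=\Hom(P/C,P)=0.$$
\item[(b)] There are subgroups $Z_t\subset\Gamma$, for $t\in T$, whose orders
$\ell_t$ are distinct primes greater than $p$ and $|T|+1$.
\item[(c)] No endomorphism of $\Gamma$ inverts every element of $T$.
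\item[(d)] If an endomorphism $\beta$ of $P$ maps $C\times A$ into itself, and
the induced endomorphism of $\Gamma$ fixes $T$ pointwise, then $\beta$ is the
identity.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a prime $q$ not dividing $|F|$. We choose a commutative ring $E$ and an
additive subgroup $J$ with $A\subset E/J$. If $A$ is finite, let $E$ be a product
of quotients of $\Z$ with additive group $A$, and let $J=0$. Otherwise take $E$
as above with $|E|>|A|$. It has a free abelian subgroup mapping onto $A$, and we
let $J$ be the kernel.

Let $I\subset\Z^7$ be the lattice of vectors with coordinate sum zero, on which
$\hat F$ acts through $A_7$. It is spanned by the vectors $gv-v$, and its
invariant scalar product takes the value $1$. Put $M=I\otimes E$, and let $D$ be
the set $M\times M\times E/J$ with the multiplication
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\langle x,y'\rangle).$$
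This is a nilpotent group with $[D,D]=E/J$ and $D/[D,D]=M\oplus M\cong E^{12}$.
Let $\Sigma=D$ if $A$ is finite. Otherwise let $\Sigma\subset D$ consist of lifts
of the twelve basis vectors. Put $n=|F|+|\Sigma|+6$, let $m$ be a product of $n$
distinct primes greater than $p$, $q$ and $n+1$, and define
$$P=(D\times I/mI)\rtimes\hat F .$$
The subgroup $C\times E/J$ is central. Let $T$ consist of the non-trivial images
in $\Gamma$ of the elements of $\hat F$, of $\Sigma$, and of a basis of $I$.

The normal closure of $\hat F$ is $P$, so $P$ is perfect. As $D\times I/mI$ is
nilpotent, (a) follows from Lemma~\ref{tower}. Since $|T|\leq n$, we find the
subgroups in (b) inside $I/mI$. Property (c) holds because $T\cup\{1\}$ contains
the non-abelian group $F$.

For (d), let $\pi$ be the projection of $P$ onto
$$P/(C\times E/J)=(M\oplus M\oplus I/mI)\rtimes F.$$
Then $\pi\beta$ and $\pi$ agree on $\hat F$, on $I/mI$ and on $\Sigma$. If $A$ is
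infinite, every finite quotient of the nilpotent group $D$ is a $q$-group, so
$\pi\beta(D)\subset M\oplus M$. The resulting endomorphism of $E^{12}$ is
$E$-linear and fixes a basis. Hence $\pi\beta=\pi$ in both cases. Now
$x\mapsto\beta(x)x^{-1}$ is a homomorphism from a perfect group to an abelian
one, so it is trivial.
\end{proof}

We now write down the quadratic equations. Let $W$ and $W'$ be the $kP$-modules
induced from the characters $(c,a)\mapsto c$ and $(c,a)\mapsto c^{-1}$ of
$C\times A$, with canonical generators $w$ and $w'$. Each is a direct sum of
lines indexed by $\Gamma$. The group $C\times A$ acts trivially on $W\otimes W'$,
which is thus a $k\Gamma$-module. We view its elements as finitely supported
$\Gamma\times\Gamma$ matrices, and say that the position $(g,h)$ has {\em slope}
$g^{-1}h$. The action of $\Gamma$ preserves slopes. Choose lifts $\hat t\in P$ of
the elements $t\in T$ and put
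$$\epsilon=w\otimes w',\qquad \kappa_t=\sum_{z\in Z_t}z\,(w\otimes\hat t w').$$
Let $K$ be the submodule generated by all $g\epsilon-\epsilon$ and all
$\kappa_t$. Two translates of $\kappa_t$ are equal or have disjoint supports. So
every element of $K$ has the following properties.
\begin{itemize}
\item[(K1)] Its non-zero entries have slopes in $T\cup\{1\}$.
\item[(K2)] The number of its non-zero entries of slope $t\in T$ is a multiple of
$\ell_t$.
\item[(K3)] Its diagonal part is $\sum\lambda_g\,g\epsilon$ with
$\sum\lambda_g=0$.
\end{itemize}
Given an endomorphism $\beta$ of a group, we call a linear map $l$ between
modules {\em $\beta$-equivariant} if $l(gx)=\beta(g)l(x)$.

\begin{lemma}\label{equations}
Let $\beta$ be an endomorphism of $P$.
\begin{itemize}
\item[(a)] If $x\otimes y\equiv\epsilon$ modulo $K$, then $x=\lambda gw$ and
$y=\lambda^{-1}gw'$ for some $g\in P$ and $\lambda\in k^\times$.
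\item[(b)] Let $l:W\to W$ and $l':W'\to W'$ be $\beta$-equivariant, with $l(w)=w$
and $l'(w')=w'$. If $l\otimes l'$ maps $K$ into $K$, then $\beta$ is the identity.
\item[(c)] Let $l:W\to W'$ and $l':W'\to W$ be $\beta$-equivariant, with
$l(w)\in k^\times w'$ and $l'(w')\in k^\times w$. Then
$x\otimes y\mapsto l'(y)\otimes l(x)$ does not map $K$ into $K$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), each row of $x\otimes y$ has at most $|T|+1$ non-zero entries by (K1). If
an entry of slope $t\in T$ were non-zero, there would be at least $\ell_t$
non-zero columns by (K2). The matrix having rank one, some row would have at
least $\ell_t>|T|+1$ non-zero entries. So $x\otimes y$ is diagonal of rank at
most one, and by (K3) it equals some $g\epsilon$.

We treat (b) and (c) together, assuming that the given map preserves $K$. The
stabilizer of each of the lines $kw$ and $kw'$ is $C\times A$. So $\beta$ maps
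this subgroup into itself and induces an endomorphism $\bar\beta$ of $\Gamma$.
The image of $\kappa_t$ is $\sum_{z\in Z_t}\bar\beta(z)\theta$, where $\theta$
has a single non-zero entry. Its slope is $t'=\bar\beta(t)$ in case (b), and
$t'=\bar\beta(t)^{-1}$ in case (c). As $\ell_t$ is a prime different from $p$,
this sum has either $\ell_t$ non-zero entries or just one, and it violates (K3)
if $t'=1$. Hence $t'\in T$ and $\ell_{t'}$ divides $\ell_t$, so that $t'=t$. We
conclude by parts (d) and (c) of Proposition~\ref{P}.
\end{proof}

\section{A cup product in the cohomology of $L_2(p)$}

The aim of this section is to express as a cup product the obstruction to lifting
$H$ from $SL_3(p)$ to $SL_3(\Z/p^2)$. The simple $kSL_2(p)$-modules are the
spaces $L(n)$ of forms of degree $n\leq p-1$ in two variables $x,y$, and those
with $n$ even are the simple $kH$-modules. The following is well known. We recall
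the proof because we need its cocycles.

\begin{lemma}\label{sl2}
Let $0\leq n\leq p-3$. Then $H^1(SL_2(p),L(n))$ is $k$ if $n=p-3$ and zero
otherwise, while $H^2(SL_2(p),L(n))$ is $k$ if $n=2$ and zero otherwise. For even
$n$ the same holds for $H$.
\end{lemma}

\begin{proof}
Let $u$ send $x$ to $x+y$ and fix $y$. It acts on $L(n)$ as one Jordan block of
size less than $p$, so $1+u+\dots+u^{p-1}$ acts as zero. Hence $f\mapsto f(u)$
identifies $H^1(\langle u\rangle,L(n))$ with the coinvariants, spanned by $x^n$.
Likewise $f\mapsto\sum_j f(u^j,u)$ identifies $H^2(\langle u\rangle,L(n))$ with
the invariants, spanned by $y^n$. The element $x\mapsto\lambda^{-1}x$,
$y\mapsto\lambda y$ of the diagonal torus conjugates $u$ to $u^{\lambda^2}$. It
therefore acts on these two groups by $\lambda^{-n-2}$ and $\lambda^{n-2}$. As
$\langle u\rangle$ is a Sylow subgroup of prime order, the cohomology of
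$SL_2(p)$ in positive degrees consists of the invariants of the torus.
\end{proof}

Let $S=SL_3(p)$, whose center we identify with $C$, and embed $H$ in $S$ by means
of $L(2)$. This is the only non-trivial simple $kH$-module of dimension at most
three, so all embeddings $H\to S$ are conjugate under $GL_3(p)$. Let $\tau$ be
the automorphism of $S$ sending a matrix to the inverse of its adjoint for the
$H$-invariant quadratic form. Since $\Aut(S)=PGL_3(p)\rtimes\langle\tau\rangle$,
Schur's lemma shows that $1$ and $\tau$ are the only automorphisms of $S$ fixing
$H$ pointwise.

Let $V$ be the space of homogeneous polynomials of degree $(p-3)/2$ on $k^3$. The
degree is less than $p$, so $V$ is an absolutely simple $kS$-module, and the
quadratic form gives a $\tau$-equivariant isomorphism $\iota:V\to V^*$. The
degree is $\equiv-1\pmod 3$, so $c\in C$ acts on $V$ by the scalar $c$. In
particular $V$ is faithful. Let $\g$ be the simple module $\mathfrak{sl}_3(k)$,
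and define a $GL_3(p)$-equivariant surjection $\mu:V\otimes V^*\to\g$ by
$${\rm tr}\big(\mu(v,\phi)\,\gamma\big)=\phi(\gamma v)\qquad(\gamma\in\g).$$
Finally let $e\in H^2(H,\g)$ be the restriction of the class of the extension
$\g\to SL_3(\Z/p^2)\to S$.

\begin{proposition}\label{cup}
The modules $V$, $V^*$ and $\g$ have no non-zero $H$-fixed vectors, and
$H^1(H,\g)=H^1(S,\g)=0$. The spaces $H^1(H,V)$ and $H^1(H,V^*)$ are
one-dimensional, and they have generators $\xi$ and $\xi'$ with
$$\mu(\xi\cup\xi')=-e\neq0 .$$
\end{proposition}

\begin{proof}
The weights of the algebraic group $SL_2$ on $V$ and $\g$ are at most $p-3$, so
these modules decompose as in characteristic zero. As $p-3\equiv2\pmod4$, we get
$$V\cong V^*\cong L(p-3)\oplus L(p-7)\oplus\dots\oplus L(2),\qquad
\g\cong L(4)\oplus L(2),$$
compatibly with the actions of $H$ and of $\mathfrak{sl}_2$. With
Lemma~\ref{sl2} this gives the statements on fixed vectors and on $H^1(H,-)$. It
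also shows that $H^2(H,\g)$ is one-dimensional.

A class in $H^1(S,\g)$ is represented by a cocycle $f$ vanishing on the monomial
matrices, since they form a group of order prime to $p$. Consider the block
diagonal subgroup $GL_2(p)$ of $S$. As a module for its subgroup $SL_2(p)$, we
have $\g=L(2)\oplus L(1)^2\oplus L(0)$. So $H^1(GL_2(p),\g)=0$, and $f$ is on
$GL_2(p)$ the coboundary of some $\gamma$. This $\gamma$ is fixed by the monomial
matrices of $GL_2(p)$, so it is a multiple of ${\rm diag}(1,1,-2)$, and $f$
vanishes on $GL_2(p)$. This subgroup and the monomial matrices generate $S$,
whence $f=0$.

It remains to prove that $e$ and the cup product of two generators are both
non-zero, for we can then rescale $\xi$. If $1+N\in SL_3(\Z/p^2)$ lifts $u$, then
$N^3\equiv0\pmod p$, and therefore
$$(1+N)^p=1+p\Big(N+\frac{p-1}{2}N^2\Big)\neq1 .$$
Thus $e\neq0$.

Put $n=p-3$. The summands $L(n)$ of $V$ and $V^*$ are paired by the invariant
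form with $\langle v_1\cdots v_n,v^n\rangle=\prod_i\det(v_i,v)$ for linear forms
$v_i,v$. On $\langle u\rangle$ we may represent both generators by the cocycle
$u^j\mapsto\sum_{0\leq i<j}(x+iy)^n$. As in Lemma~\ref{sl2} we have
$H^2(\langle u\rangle,\g)=\g^{\langle u\rangle}$, and the cup product corresponds
to
$$\gamma=\sum_{0\leq i<j<p}\mu\big((x+iy)^n,(x+jy)^n\big).$$
Let $\Delta\in\g$ be the image of $x\,\partial/\partial y\in\mathfrak{sl}_2$. Then
$${\rm tr}(\gamma\Delta)=\sum_{i<j}\big\langle nix(x+iy)^{n-1},(x+jy)^n\big\rangle
=n\sum_{i<j}ij\,(j-i)^{p-4}.$$
For fixed $h=j-i$ we have $\sum_{i=0}^{p-1-h}i(i+h)=(h^3-h)/6$ in $k$. Hence
$${\rm tr}(\gamma\Delta)=\frac n6\sum_{h=1}^{p-1}\big(h^{p-1}-h^{p-3}\big)
=-\frac n6\neq0,$$
and so $\gamma\neq0$.
\end{proof}

\section{Centers and quotients of localizations}

We can now define $G$. Let $X=(S\times P)/\{(c,c^{-1}):c\in C\}$ be the central
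product. It contains $S$ and $P$, with $X/S=P/C$ and $X/P=L_3(p)$, and the
centralizer of $S$ in $X$ is $P$. Consider the $kX$-modules
$$U=V\otimes W,\qquad U'=V^*\otimes W',\qquad U''=\g\otimes\big((W\otimes W')/K\big).$$
An element $c\in C$ acts on them by $c$, $c^{-1}$ and $1$ respectively. Writing
brackets for classes modulo $K$, we have an equivariant bilinear map
$$b:U\times U'\to U'',\qquad
b(v\otimes x,\phi\otimes y)=\mu(v,\phi)\otimes[x\otimes y].$$
Let $R$ be the set $U\times U'\times U''$ with the multiplication
$$(u,u',z)(u_1,u_1',z_1)=(u+u_1,\,u'+u_1',\,z+z_1+b(u,u_1')).$$
This is a $p$-group of class two on which $X$ acts. The commutator of $u\in U$
and $u'\in U'$ is $b(u,u')$, so $[R,R]=U''$.

Lift $C$ to the scalar subgroup of order three of $SL_3(\Z/p^2)$ and form the
central product $\hat X=SL_3(\Z/p^2)\circ P$. It acts on $R$ through
$X=\hat X/\g$. Define
$$G=(R\rtimes\hat X)\big/\{(-\gamma\otimes[\epsilon],\,1+p\gamma):\gamma\in\g\}.$$
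The subgroup we divide by is normal, because $R$ centralizes it and $P$ fixes
$[\epsilon]$. It meets $R$ trivially, so $G$ is an extension of $X$ by $R$. In
particular $G$ is finite if $A$ is.

The quotient $\bar G=G/U''$ is $(U\oplus U')\rtimes X$, and its first two
coordinates are $1$-cocycles $\delta:\bar G\to U$ and $\delta':\bar G\to U'$.
Lift $(u,u',x)\in\bar G$ to $(u,u',0)\hat x$, where $\hat x\in\hat X$ lifts $x$.
Multiplying two such lifts shows that the extension $U''\to G\to\bar G$ has class
\begin{equation}\label{class}
b(\delta\cup\delta')+\hat e\otimes[\epsilon],
\end{equation}
where $\hat e$ is inflated from the class of $\g\to\hat X\to X$.

Homomorphisms $H\to\bar G$ lifting the inclusion $H\subset X$ correspond to pairs
of cocycles with values in $U$ and $U'$. By Proposition~\ref{cup} their classes
are $\xi\otimes x$ and $\xi'\otimes y$ for unique $x\in W$ and $y\in W'$. We call
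$(x,y)$ the {\em type} of the homomorphism, and also of its lifts to $G$. The
class (\ref{class}) pulls back to $e\otimes([\epsilon]-[x\otimes y])$. As
$e\neq0$,
\begin{equation}\label{lift}
\mbox{a homomorphism of type $(x,y)$ lifts to $G$}\iff
x\otimes y\equiv\epsilon\pmod K .
\end{equation}
We let $\eta:H\to G$ be a lift of type $(w,w')$.

\begin{lemma}\label{transitive}
Every non-trivial homomorphism $\varphi:H\to G$ equals $\alpha\eta$ for some
$\alpha\in\Aut(G)$.
\end{lemma}

\begin{proof}
Since $\Hom(H,P/C)=0$ and $R$ is nilpotent, $\varphi$ projects to an embedding
$H\to S$. The group $GL_3(\Z/p^2)$ acts on $G$, through its natural actions on
$V$, $V^*$, $\g$, $SL_3(\Z/p^2)$ and the trivial actions on $P$, $W$, $W'$. So we
may assume that this embedding is the inclusion. By (\ref{lift}) and
Lemma~\ref{equations}(a), the type of $\varphi$ is then
$(\lambda gw,\lambda^{-1}gw')$. Conjugate by $g^{-1}$, and apply the automorphism
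which is the identity on $\hat X$ and sends $(u,u',z)$ to
$(\lambda^{-1}u,\lambda u',z)$. This reduces us to the type $(w,w')$. After
conjugation by an element of $R$, the maps $\varphi$ and $\eta$ agree in
$\bar G$. They are then conjugate under $U''$, because $H^1(H,U'')=0$.
\end{proof}

\begin{lemma}\label{trivial}
The normal closure of $\eta(H)$ in $G$ is the preimage $N$ of $S$. An
endomorphism of $G$ which is trivial on $\eta(H)$ is trivial.
\end{lemma}

\begin{proof}
The group $N$ is perfect, since $S$ is perfect and has zero coinvariants on $U$,
$U'$ and $U''$. The normal closure $N_0$ maps onto the quasi-simple group $S$.
Hence $N/N_0$ is a perfect quotient of $R$, and $N_0=N$.

An endomorphism killing $\eta(H)$ therefore factors through a map $P/C\to G$. By
Proposition~\ref{P}(a) its projection to $X/P=L_3(p)$ is trivial. Its projection
to $X$ thus lands in $P$, and is trivial by the same proposition. The image is
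then a perfect subgroup of $R$, so it is trivial.
\end{proof}

\begin{lemma}\label{rigid}
An endomorphism $f$ of $G$ with $f\eta=\eta$ is the identity.
\end{lemma}

\begin{proof}
By Lemma~\ref{trivial} we have $f(N)\subset N$. The image of $f(N)$ in $S$
contains $H$, so it is irreducible on $k^3$ and has no non-trivial normal
$p$-subgroup. Hence $f(R)\subset R$, and so $f(U'')\subset U''$. Let $\bar f$ be
the induced endomorphism of $X$. It restricts to a non-trivial endomorphism
$\sigma$ of the finite quasi-simple group $S$. This is an automorphism fixing
$H$ pointwise, so $\sigma$ is $1$ or $\tau$. As $P$ is the centralizer of $S$,
the map $\bar f$ also restricts to an endomorphism $\beta$ of $P$.

The endomorphism induced on $\bar G=(U\oplus U')\rtimes X$ has the form
$$(u,x)\longmapsto(\Phi(u)+\theta(x),\,\bar f(x)),$$
where $\Phi$ is $\bar f$-equivariant and $\theta$ is a cocycle for the action of
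$X$ through $\bar f$. In this action the central subgroup $C$, of order prime to
$p$, has no non-zero fixed vectors. So $\theta$ is a coboundary, and the equation
$f\eta=\eta$ implies that
\begin{equation}\label{fix}
\mbox{$\Phi$ fixes $(\xi\otimes w,\,\xi'\otimes w')\in H^1(H,U\oplus U')$.}
\end{equation}

Suppose that $\sigma=\tau$. Since $\tau$ inverts $C$, the map $\Phi$ sends $U$ to
$U'$ and $U'$ to $U$. By Schur's lemma it is given there by $\iota\otimes l$ and
$\iota^{-1}\otimes l'$, for $\beta$-equivariant maps $l:W\to W'$ and
$l':W'\to W$. By (\ref{fix}) we have $l(w)\in k^\times w'$ and
$l'(w')\in k^\times w$. Because $f$ preserves commutators,
$f(b(u,u'))=-b(\Phi u',\Phi u)$. If $\sum x_j\otimes y_j\in K$, then
$\sum b(v\otimes x_j,\phi\otimes y_j)=0$ for all $v$ and $\phi$. Applying $f$
gives
$$\mu(\iota^{-1}\phi,\iota v)\otimes\Big[\sum l'(y_j)\otimes l(x_j)\Big]=0 .$$
As $\mu\neq0$, we get $\sum l'(y_j)\otimes l(x_j)\in K$. This contradicts
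Lemma~\ref{equations}(c).

Thus $\sigma=1$. The same reasoning now gives
$\Phi=(1\otimes l)\oplus(1\otimes l')$, where $l$ and $l'$ are
$\beta$-equivariant, $l(w)=w$, $l'(w')=w'$, and $l\otimes l'$ maps $K$ into $K$.
By Lemma~\ref{equations}(b), $\beta$ is the identity. Hence so are $\bar f$, $l$,
$l'$ and $\Phi$. It follows that $\theta$ vanishes on $H$. It is then the
coboundary of an $H$-fixed vector, so $\theta=0$.

We have shown that $f(g)=\rho(g)g$ for a cocycle $\rho:G\to U''$ vanishing on
$\eta(H)$. The restriction of $\rho$ to $R$ is an equivariant homomorphism, and
factors through $R/[R,R]=U\oplus U'$. The action of $C$ forces it to be zero, so
$\rho$ is a cocycle on $X$. Since $H^1(S,U'')=0$ and $H$ fixes no non-zero vector
of $U''$, it vanishes on $S$. As $S$ is normal in $X$, the values of $\rho$ are
then fixed by $S$. Hence $\rho=0$.
\end{proof}

\begin{theorem}\label{main}
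Let $p\equiv 1 \pmod{12}$ be a prime, $A$ an abelian group, and $Q$ a finite
perfect group with no non-trivial homomorphism to $L_3(p)$. There is a
localization $L_2(p)\mono G$ such that $Z(G)\cong A$ and $G/Z(G)$ maps onto $Q$.
If $A$ is finite, so is $G$.
\end{theorem}

\begin{proof}
The trivial homomorphism $H\to G$ extends uniquely along $\eta$ by
Lemma~\ref{trivial}. Any other homomorphism extends to an automorphism $\alpha$
by Lemma~\ref{transitive}. If $f$ is a second extension, then $\alpha^{-1}f$ is
the identity by Lemma~\ref{rigid}. So $\eta$ is a localization.

The subgroup $A$ is central in $\hat X$, acts trivially on $R$ and injects into
$X$, so it is a central subgroup of $G$. An element of $X$ acting trivially on
$U$ stabilizes $V\otimes w$, so it lies in $S\times A$, and then in $A$ because
$V$ is faithful. Hence $Z(G)\subset RA$. Moreover $Z(G)\cap R=1$, since $S$ fixes
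no non-zero vector of $U\oplus U'$ or $U''$. Therefore $Z(G)=A$. Finally $G/A$
maps onto $X/SA=\Gamma$, which maps onto $Q$.
\end{proof}

Taking $p=13$ and $Q=1$ settles the problem of G\"obel and Trlifaj.

\begin{corollary}
Every abelian group is the center of a localization of $L_2(13)$, and every
finite abelian group is the center of a finite one.
\end{corollary}

\begin{corollary}\label{quotients}
A finite group $Q$ is a quotient of a finite localization of some non-abelian
finite simple group if and only if $Q$ is perfect.
\end{corollary}

\begin{proof}
Such localizations are perfect by \cite[Corollary~2.5]{RSV05}, and so are their
quotients. Conversely, let $Q$ be perfect. By Dirichlet's theorem there are
infinitely many primes $p\equiv1\pmod{12}$ which are primitive roots modulo every
prime $\ell\geq5$ dividing $|Q|$. No such $\ell$ divides $p^3(p^2-1)(p^3-1)$. The
image of $Q$ in $L_3(p)$ under any homomorphism is then a perfect
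$\{2,3\}$-group, hence trivial, and the theorem applies.
\end{proof}

\begin{remark}{\rm
For a fixed source some hypothesis on $Q$ is unavoidable. Let $\eta:H\mono G$ be
a localization of a finite simple group and $\psi:G\to H$ a non-trivial
homomorphism. Then $\eta\psi$ is non-trivial, so $\psi\eta$ is non-trivial, hence
an automorphism. The endomorphism $\eta(\psi\eta)^{-1}\psi$ extends $\eta$, so it
is the identity and $\eta$ is onto. Thus every quotient $Q$ of a localization
$G\neq H$ satisfies $\Hom(Q,H)=0$.}
\end{remark}

\noindent{\bf Question}: Our proof depends on the pair $L_2(p)\subset SL_3(p)$.
Given an arbitrary non-abelian finite simple group $H$, is every finite perfect
group $Q$ with $\Hom(Q,H)=0$ a quotient of a finite localization of $H$?

\section{Universal covers and products of simple groups}

From now on $H$ is any non-abelian finite simple group and $\tilde H$ is its
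universal central extension. Both results of this section use the following form
of Schur's lemma. Here $r$ is a prime and $\gamma$ is the inverse transpose
automorphism. Recall that a homomorphism $H\to PGL_d(r)$ lifts uniquely to a
representation $\tilde H\to GL_d(r)$.

\begin{lemma}\label{schur}
Let $\varphi:H\to PGL_d(r)$ have an absolutely irreducible lift $\rho$. Then
$\varphi(H)$ has trivial centralizer in $PGL_d(r)$. If $\rho$ is not self-dual,
it also has trivial centralizer in $PGL_d(r)\rtimes\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
The group $PGL_d(r)\rtimes\langle\gamma\rangle$ acts on $GL_d(r)$. An element
fixing $\varphi$ fixes $\rho$, by uniqueness of the lift. If it lies in
$PGL_d(r)$, it is represented by a scalar matrix. Otherwise it gives an
isomorphism between $\rho$ and its dual.
\end{proof}

In the next theorem, the sufficiency of the two conditions is essentially
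\cite[Theorem~1.5]{RSV}. What we add is their necessity and the last assertion.

\begin{theorem}\label{covers}
Let $i:H\mono G$ be an inclusion of non-abelian finite simple groups. The induced
map $j:\tilde H\to\tilde G$ is a localization if and only if $i$ is a
localization and no subgroup of $G$ is a perfect central extension of $H$ with
non-trivial center. The second condition does not follow from the first.
\end{theorem}

\begin{proof}
The second condition says that every homomorphism $\tilde H\to G$ kills
$Z(\tilde H)$. Such homomorphisms lift uniquely to $\tilde G$, so the condition
yields a bijection $\Hom(\tilde H,\tilde G)\cong\Hom(H,G)$. Non-trivial
endomorphisms of $\tilde G$ are automorphisms, so there is always a compatible
bijection $\Hom(\tilde G,\tilde G)\cong\Hom(G,G)$. Under the second condition,
therefore, $i$ is a localization if and only if $j$ is.

If $j$ is a localization, a non-trivial homomorphism $\tilde H\to G$ lifts to
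$\alpha j$ for some $\alpha\in\Aut(\tilde G)$. As $\alpha j$ maps $Z(\tilde H)$
into $Z(\tilde G)$, the second condition holds. This proves the equivalence.

For the last assertion take $H=PSp_4(3)$, so that $\tilde H=Sp_4(3)$. By
\cite[p.~26]{Atlas}, $\tilde H$ has four non-trivial irreducible characters of
degree at most five. Two are faithful of degree four. The other two are
characters of $H$ of degree five, and are complex conjugates of each other. All
four take values in ${\mathbb Q}(\sqrt{-3})$. Let $r\equiv1\pmod3$ be a prime. It
does not divide $|\tilde H|$, and the four representations are realized over
$\F_r$.

Put $G=L_5(r)$, so that $\Aut(G)=PGL_5(r)\rtimes\langle\gamma\rangle$. An
embedding $H\to G$ lifts to a representation in which $Z(\tilde H)$ acts by
scalars. This excludes a constituent of degree four, so the lift is one of the
two irreducible representations of degree five. These are dual to each other, so
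$\Aut(G)$ acts transitively on the embeddings. It acts freely by
Lemma~\ref{schur}. Hence $PSp_4(3)\mono L_5(r)$ is a localization. However
$Sp_4(3)\subset SL_4(r)\subset L_5(r)$.
\end{proof}

For an inclusion of finite simple groups to be a localization, $\Aut(G)$ must act
freely and transitively on the embeddings $H\to G$ \cite[Theorem~1.4]{RST}. If
the target is allowed to be a product, transitivity is no longer needed.

\begin{lemma}\label{free}
Let $G_1,\dots,G_n$ be non-abelian finite simple groups with $\Hom(G_i,G_j)=0$
for $i\neq j$. Suppose that $\Aut(G_i)$ acts freely on the embeddings $H\to G_i$,
with $m_i$ orbits. Then representatives of all the orbits are the components of a
localization $H\to G=\prod_iG_i^{m_i}$.
\end{lemma}

\begin{proof}
A homomorphism $G\to G_j$ is trivial or bijective on each factor, and it is
bijective on at most one, since distinct factors commute. If non-trivial, it is
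thus one of the $m_j$ projections followed by an automorphism. So
$\Hom(G,G_j)\to\Hom(H,G_j)$ is bijective for every $j$, and hence so is
$\Hom(G,G)\to\Hom(H,G)$.
\end{proof}

To obtain free actions we use representations of least degree, as is done for
permutation representations in \cite[Theorem~2.1]{RST}.

\begin{theorem}\label{products}
For every non-abelian finite simple group $H$ and every $n$, there is a finite
localization of $H$ which is a direct product of at least $n$ non-abelian simple
groups.
\end{theorem}

\begin{proof}
Let $d$ be the least degree of a non-trivial complex representation of
$\tilde H$, and let $r\equiv1\pmod{|\tilde H|}$ be a prime. In characteristic $r$
there is no non-trivial representation of smaller degree. Those of degree $d$ are
absolutely irreducible and are realized over $\F_r$.

If none of them is self-dual, put $G_r=L_d(r)$. Otherwise one of them preserves a
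non-degenerate alternating or symmetric form, and we let $G_r$ be the
corresponding group $PSp_d(r)$ or $P\Omega_d(r)$, the latter of the appropriate
type. In the symmetric case $d\geq7$, since otherwise the exceptional
isomorphisms of small orthogonal groups would give a projective representation of
smaller degree. In all cases $G_r$ is a simple group containing $H$.

Every automorphism of $G_r$ is induced by $PGL_d(r)$, or by
$PGL_d(r)\rtimes\langle\gamma\rangle$ in the first case, unless
$G_r=P\Omega_8^+(r)$ \cite[Sections~2.5 and~2.7]{GLS}. Apart from this exception,
$\Aut(G_r)$ acts freely on the embeddings of $H$ by Lemma~\ref{schur}. In the
exceptional case the automorphisms induced by matrices form a subgroup of index
three. This subgroup acts freely, as do its conjugates, and every involution lies
in one of them. So a non-trivial stabilizer would be generated by a triality
automorphism of order three. The fixed group of such an automorphism is $G_2(r)$,
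$PGL_3(r)$ or $PGU_3(r)$ \cite[Table~4.7.3A]{GLS}. This would give a projective
representation of $H$ of degree seven or three, contradicting $d=8$. Hence the
action is always free.

By Dirichlet's theorem we can choose such primes $r_1,\dots,r_n$ so that, for
$i<j$, the prime $r_j$ exceeds $|G_{r_i}|$ and is a primitive root modulo $r_i$.
Then $r_j$ does not divide $|G_{r_i}|$. Also $r_i$ does not divide $|GL_d(r_j)|$,
because $r_i-1>d$. So none of the groups $G_{r_i}$ embeds in another, and
Lemma~\ref{free} applies.
\end{proof}

\begin{example}{\rm
The group $L_3(2)$ has exactly two non-trivial actions on seven points up to
isomorphism, on the points and on the lines of the Fano plane. Both have trivial
centralizer in $S_7=\Aut(A_7)$. By Lemma~\ref{free} they define a localization
$L_3(2)\mono A_7\times A_7$.}
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} B. Badzioch and M. Feshbach, A note on localizations of perfect
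groups, {\it Proc. Amer. Math. Soc.} 133 (2005), 693--697.

\bibitem{Cas} C. Casacuberta, On structures preserved by idempotent
transformations of groups and homotopy types, {\it Contemp. Math.} 262 (2000),
39--68.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, {\it Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DMV} M. Dugas, A. Mader and C. Vinsonhaler, Large $E$-rings exist,
{\it J. Algebra} 108 (1987), 88--101.

\bibitem{FR} R. Flores and J. L. Rodr\'{\i}guez, On localizations of quasi-simple
groups with given countable center, {\it Groups Geom. Dyn.} 14 (2020),
1023--1042.

\bibitem{GRS} R. G\"obel, J. L. Rodr\'{\i}guez and S. Shelah, Large localizations
of finite simple groups, {\it J. Reine Angew. Math.} 550 (2002), 1--24.

\bibitem{GS} R. G\"obel and S. Shelah, Constructing simple groups for
localizations, {\it Comm. Algebra} 30 (2002), 809--837.

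\bibitem{GT} R. G\"obel and J. Trlifaj, {\it Approximations and Endomorphism
Algebras of Modules}, second edition, de Gruyter, Berlin, 2012.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\it The Classification of
the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{GK} F. Gross and L. G. Kov\'acs, On normal subgroups which are direct
products, {\it J. Algebra} 90 (1984), 133--168.

\bibitem{IK} S. O. Ivanov and G. Kadantsev, A non-nilpotent localization of a
finite $p$-group, arXiv:2610.16241.

\bibitem{PS} C. Parker and J. Saxl, Localisation and finite simple groups,
{\it Israel J. Math.} 153 (2006), 285--305.

\bibitem{Prz} A. J. Prze\'zdziecki, Large localizations of finite groups,
{\it J. Algebra} 320 (2008), 4270--4280.

\bibitem{RST} J. L. Rodr\'{\i}guez, J. Scherer and J. Th\'evenaz, Finite simple
groups and localization, {\it Israel J. Math.} 131 (2002), 185--202.

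\bibitem{RSV05} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, Preservation of
perfectness and acyclicity: Berrick and Casacuberta's universal acyclic space
localized at a set of primes, {\it Forum Math.} 17 (2005), 67--75. Numbering as
in arXiv:math/0301325.

\bibitem{RSV} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, Non-simple
localizations of finite simple groups, {\it J. Algebra} 305 (2006), 765--774.
Numbering as in arXiv:math/0210405.

\end{thebibliography}
\end{document}
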